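\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\spac}{\mathcal{S}}
\newcommand{\gspac}{\mathcal{S}_{Global}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Connect}{\textsf{Connect}}
\newcommand{\Promote}{\textsf{Promote}}
\newcommand{\Move}{\textsf{Move}}

\title{\textbf{A Short Proof for Deterministic\\ Massively Parallel Connectivity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study graph connectivity in the model of Massively Parallel Computation (MPC), with $O(n^{\delta})$ words per machine for any constant $\delta>0$ and with linear global space. The input has $n$ vertices and $m$ edges, and its components have diameter at most $D$.

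Coy and Czumaj (STOC'22) proved that the components can be found deterministically in $O(\log D+\log\log_{m/n}n)$ rounds. Their proof, like the simpler one of Fischer, Giliberti, and Grunau (DISC'22), derandomizes two subroutines of an algorithm of Behnezhad et al.\ (FOCS'19) and then relies on the analysis of that algorithm.

We give a short, self-contained proof of the same theorem. The algorithm is one loop of three steps, without preprocessing. Its round bound is a direct induction on distances in the input graph, and its derandomization is one application of Chebyshev's inequality. The only MPC results we import are sorting and prefix sums.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The \emph{Massively Parallel Computation (MPC)} model \cite{KSV10} describes a cluster of machines with $\spac$ words of \emph{local space} each. In one round, every machine computes on its own data and then sends and receives at most $\spac$ words. The memory of all machines together is the \emph{global space} $\gspac$. For a graph with $n$ vertices and $m$ edges, spread arbitrarily over the machines, we are interested in the regime $\spac=O(n^{\delta})$ and $\gspac=O(m+n)$, where $\delta>0$ is any constant.

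Simulating PRAM algorithms solves connectivity in this regime in $O(\log n)$ rounds. One can do better when all components have small diameter $D$. Andoni et al.\ \cite{ASSWZ18} gave a randomized algorithm with $O(\log D\cdot\log\log_{m/n}n)$ rounds. Behnezhad et al.\ \cite{BDELM19} turned the product into a sum, and Liu, Tarjan, and Zhong \cite{LTZ20} obtained the same sum on a randomized PRAM. Coy and Czumaj \cite{CC22} then showed that on an MPC the randomness is unnecessary. Their proof has three parts.
\begin{enumerate}
\item A preprocessing phase shrinks the vertex set by a polylogarithmic factor. It needs a deterministic algorithm for large matchings in graphs of maximum degree two.
\item Leaders are selected by a deterministic hitting set algorithm. This uses almost $k$-wise independent hash functions, a tail bound for them, and the method of conditional expectations.
\item Both routines are inserted into the algorithm of \cite{BDELM19}, whose space analysis is redone with new parameters. The round bound is inherited from \cite{BDELM19}, where it is proved by passing coins along a path that changes over time. That argument is delicate: its first version had a gap, which was repaired in \cite{LTZ20} and in the full version of \cite{BDELM19}.
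\end{enumerate}
The simplest earlier proof we know of is due to Fischer, Giliberti, and Grunau \cite{FGG22}. They keep the three parts, but handle the first two with pairwise independence, after computing a graph coloring that makes the seeds short enough for exhaustive search. They also reduce the total computation to $\widetilde{O}(m)$. More general deterministic hitting sets were recently obtained by Cho et al.\ \cite{CDMV26}.

\subsection{Our contribution}

We give a new proof of the main theorem of \cite{CC22}, for the full range of its parameters.

\begin{mdframed}[hidealllines=true,backgroundcolor=gray!10]
\textbf{Main Theorem (Theorem \ref{thm:main}).}
\emph{For every constant $\delta>0$ there is a deterministic MPC algorithm with $\spac=O(n^{\delta})$ and $\gspac=O(m+n)$ that finds the connected components of an $n$-vertex, $m$-edge graph in $O(\log D+\log\log_{m/n}n)$ rounds. Here $D$ is the largest diameter of a component, and it is not given to the algorithm.}
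\end{mdframed}

The first of the three parts above disappears. The second becomes Lemma \ref{lem:leaders}, which needs neither a coloring nor conditional expectations. In the third, the coin argument is replaced by a two-paragraph induction (Lemma \ref{lem:radius}), and the space is bounded by a short count (Lemma \ref{lem:space}). No result from the earlier papers on connectivity or hitting sets is used.

\subsection{Our approach}

We take from \cite{BDELM19} the idea of giving each vertex a \emph{level}, with a space \emph{budget} that grows doubly exponentially in the level. We also take from there the step that relabels a vertex to its highest neighbor, and the principle that a vertex soon either gains a level or learns its 2-hop neighborhood.

Our main new step is to measure progress in the \emph{input} graph, with the level in the exponent:
\begin{quote}
after $5t$ iterations, a vertex whose representative has level $i$ has reached every vertex within distance $2^{t-i}$ of it.
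\end{quote}
If the level goes up, the radius does not, and there is nothing to prove. If it stays the same, then the vertices already reached have no higher level, so their radii are at least as large, and two hops double the radius. Farhadi, Liu, and Shi \cite{FLS24} noted that a guarantee about balls in the input graph follows from the coin argument. The level-dependent form above is its own induction hypothesis, so the coins are not needed.

To select leaders we follow \cite{FGG22}: sample with pairwise independence, repair the sets that were missed, and try every seed. In place of their coloring, we hash the individual digits of the vertex identifiers and apply a standard pigeonhole argument. One seed serves all levels. The procedure already works for sets of constant size, which is why no preprocessing is needed.

\section{Preliminaries}
\label{sec:prelim}

The input $G=(V,E)$ is simple and undirected, with $V=\{0,\dots,n-1\}$, and a word has $O(\log n)$ bits. The base of $\log_{m/n}$ is read as $\max\{2,m/n\}$, and round bounds include an additive constant. A machine can simulate several smaller ones, so we may decrease $\delta$ and assume that
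\[
  \delta=2/k\qquad\text{for an integer }k\ge2 .
\]
Hidden constants depend only on $k$.

\subsection{Graph connectivity}
\label{sec:relabel}

The task is to compute labels $cc(u)$, $u\in V$, that agree on two vertices exactly when they lie in the same component of $G$.

In a graph $H$, write $x\sim y$ if $x$ and $y$ are equal or adjacent, and let $N[x]=\{y:y\sim x\}$. Given a map $\pi$ with $\pi(x)\in N[x]$ for all $x$, let $\pi(H)$ be the graph with vertices $\pi(x)$ for $x\in V(H)$ and edges $\{\pi(x),\pi(y)\}$ for $\{x,y\}\in E(H)$, with loops and duplicates dropped. The map is applied only once: a vertex $y$ with $\pi(y)\ne y$ still belongs to $\pi(H)$ if some other vertex is mapped to it.

Clearly $\pi(H)$ has no more edges than $H$, and $x\sim y$ in $H$ implies $\pi(x)\sim\pi(y)$ in $\pi(H)$. Since $\pi$ also maps each component into itself, $x$ and $y$ are connected in $H$ if and only if $\pi(x)$ and $\pi(y)$ are connected in $\pi(H)$.

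\subsection{Basic techniques on low space MPC}
\label{sec:primitives}

\begin{lemma}[\cite{Goo99,GSZ11}]
\label{lem:sort}
Let $n\le N\le n^{O(1)}$. Sorting $N$ records of $O(1)$ words, and computing their prefix sums under an associative operation, take $O(1)$ deterministic rounds with local space $O(n^{\delta})$ and global space $O(N)$.
\end{lemma}

We use the usual consequences. After sorting records by a key, we can remove duplicates, number the records of each key, compute their sum, minimum or maximum, and copy a value to all records of a key. We can also \emph{pack} tasks that need $O(n^{\delta})$ words each, so that every task lies on a single machine: a task whose predecessors need $s$ words in total goes to machine $\lfloor s/n^{\delta}\rfloor$.

\section{Deterministic leader selection}
\label{sec:leaders}

In this section we show how to hit a family of large sets with a cheap set of leaders. In the application, $w(v)$ is the budget of a vertex $v$, and it is multiplied by $g(v)$ if $v$ becomes a leader.

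\begin{lemma}
\label{lem:leaders}
Let $X\subseteq V$, let $x\in T_x\subseteq V$ for every $x\in X$, and let $U=\bigcup_{x\in X}T_x$. Let $g,w:U\to\{1,2,\dots\}$, and suppose that for every $x\in X$ the function $g$ is constant on $T_x$ and $|T_x|=(6k\,g(x))^{2k}$. Then there is a set $\LL\subseteq U$ that meets every $T_x$ and satisfies
\begin{equation}
\label{eq:leaders}
  \sum_{v\in\LL}g(v)\,w(v)\ \le\ \frac12\sum_{v\in U}w(v).
\end{equation}
If $|T_x|=O(n^{\delta})$ for all $x$ and $w\le n^{O(1)}$, then such a set can be found deterministically in $O(1)$ rounds with local space $O(n^{\delta})$ and global space $O(n+\sum_x|T_x|)$.
\end{lemma}

\begin{proof}
Let $p$ be the least prime with $p^k\ge n$. By Bertrand's postulate, $p^2=O(n^{\delta})$. Write every vertex with $k$ digits in base $p$. For $v\in U$ let $r(v)=6k\,g(v)$. Then $r(v)\le p$, because $r(v)^{2k}\le n\le p^k$.

Given a \emph{seed} $(a,c)\in\{0,\dots,p-1\}^2$, let $h(z)=(az+c)\bmod p$. \emph{Mark} a vertex $v\in U$ if one of its digits $z$ has $h(z)<p/r(v)$. Let $\LL$ consist of the marked vertices and of every $x\in X$ for which $T_x$ has no marked vertex. This set meets every $T_x$, whatever the seed.

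For a uniformly random seed, the values $h(0),\dots,h(p-1)$ are uniform and pairwise independent \cite{CW79,CG89}, since the values at two distinct points determine $(a,c)$. For $r\le p$, the event $h(z)<p/r$ has probability $\lceil p/r\rceil/p\in[1/r,2/r]$. Hence $v$ is marked with probability at most $2k/r(v)$.

Now let $x\in X$ and $r=r(x)$. As $|T_x|=(r^2)^k$, there is a digit position in which the members of $T_x$ take at least $r^2$ different values. Let $Y$ count those values $z$ that have $h(z)<p/r$. Then $\mathbb{E}[Y]\ge r$ and $\operatorname{Var}[Y]\le\mathbb{E}[Y]$. By Chebyshev's inequality, $T_x$ has no marked vertex with probability at most $\Pr[Y=0]\le1/r$. Altogether, every $v\in U$ satisfies
\[
  \Pr[v\in\LL]\ \le\ \frac{2k+1}{r(v)}\ \le\ \frac{1}{2g(v)} .
\]
So \eqref{eq:leaders} holds in expectation, and therefore for some seed.

To find such a seed, pack the sets $T_x$, and one copy of each $v\in U$, onto $O((n+\sum_x|T_x|)/n^{\delta})$ machines. The left side of \eqref{eq:leaders} has one term for each marked vertex and one for each set without a marked vertex. Thus every machine can compute its share of this sum for all $p^2=O(n^{\delta})$ seeds. We add up the shares by seed and send a seed with the least total to all machines.
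\end{proof}

\section{Deterministic connectivity in MPC}
\label{sec:connectivity}

In this section we describe the algorithm, state two lemmas about it, and derive the theorem. The lemmas are proved in Section \ref{sec:proofs}.

\subsection{The algorithm}

For each level $i\ge0$ we fix a budget $\beta_i$, a growth factor $g_i$, and a degree threshold $d_i$. With $\varepsilon=1/(4k^2)$, they are
\[
  \beta_0=\max\{2,\lceil m/n\rceil\},\qquad
  g_i=\lceil\beta_i^{\,\varepsilon}\rceil,\qquad
  \beta_{i+1}=g_i\beta_i,\qquad
  d_i=(6k\,g_i)^{2k}.
\]
Since $\beta_i^{\,\varepsilon}\le g_i\le2\beta_i^{\,\varepsilon}$, we have
\begin{equation}
\label{eq:params}
  \beta_i\ \ge\ \beta_0^{(1+\varepsilon)^i}
  \qquad\text{and}\qquad
  d_i^{\,2}=O\big(\beta_i^{1/k}\big).
\end{equation}

Algorithm \ref{alg:main} maintains a graph $H$ on a subset of $V$, a level $\ell(x)$ for every vertex $x$, and a map $f$ from $V$ onto $V(H)$ that gives each input vertex its representative. The symbols $\sim$ and $N[\cdot]$ always refer to the current $H$. A vertex of $H$ is a \emph{peak} if none of its neighbors has a higher level.

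\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
\caption{Deterministic connectivity}
\label{alg:main}
Let $H:=G$, and let $f(v):=v$ and $\ell(v):=0$ for all $v\in V$\;
\While{some edge $\{x,y\}$ of $H$ has $\min N[x]\ne\min N[y]$}{
  For each peak $x$, let $P(x)$ be the set of peaks in $N[x]$. Call $x$ \emph{light} if $|P(x)|<d_{\ell(x)}$, and \emph{heavy} otherwise\;
  \Connect: for each light $x$, insert all missing edges between vertices of $P(x)$\;
  \Promote: for each heavy $x$, take a set $T_x\subseteq P(x)$ of size $d_{\ell(x)}$ that contains $x$. Apply Lemma \ref{lem:leaders} with $g(v)=g_{\ell(v)}$ and $w(v)=\beta_{\ell(v)}$, and add $1$ to the level of every vertex of $\LL$\;
  \Move: for each vertex $x$ of $H$, let $\pi(x)$ be a vertex of highest level in $N[x]$, with ties going to $x$ itself and then to the smallest identifier. Set $H:=\pi(H)$ and $f:=\pi\circ f$\;
}
Output $cc(u):=\min N[f(u)]$ for all $u\in V$\;
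\end{algorithm}
\medskip

Adjacent peaks have equal levels. Hence all of $P(x)$ has level $\ell(x)$, and Lemma \ref{lem:leaders} does apply.

\subsection{Deterministic $O(\log D+\log\log_{m/n}n)$ connectivity}

Let $\lambda(u)=\ell(f(u))$ denote the current level of the representative of $u\in V$. The first lemma controls the time and the second the space.

\begin{lemma}
\label{lem:radius}
After $5t$ iterations, $f(u)\sim f(v)$ holds for all $u,v\in V$ with $\dist_G(u,v)\le2^{\,t-\lambda(u)}$.
\end{lemma}

\begin{lemma}
\label{lem:space}
Run the algorithm for any number of iterations, and let $n_i$ be the number of vertices that have level $i$ at some moment of this run. Then $\sum_in_i\beta_i\le2n\beta_0$, and throughout the run $H$ has at most $m+\sum_in_id_i^{\,2}$ edges.
\end{lemma}

\begin{theorem}
\label{thm:main}
Let $\delta>0$ be a constant, and let $G$ have $n$ vertices, $m$ edges, and components of diameter at most $D$. Algorithm \ref{alg:main} finds the components of $G$. It can be implemented deterministically in $O(\log D+\log\log_{m/n}n)$ MPC rounds with $\spac=O(n^{\delta})$ and $\gspac=O(m+n)$.
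\end{theorem}

\begin{proof}
\emph{Correctness.} \Connect{} inserts edges only within components. By Section \ref{sec:relabel}, it therefore remains true throughout that $u$ and $v$ are connected in $G$ if and only if $f(u)$ and $f(v)$ are connected in $H$. When the loop stops, $\min N[x]$ is constant on each component of $H$ and is a vertex of that component. So the output is correct.

\emph{Number of iterations.} If level $i$ is ever reached, then by \eqref{eq:params} and Lemma \ref{lem:space},
\[
  \beta_0^{(1+\varepsilon)^i}\ \le\ \beta_i\ \le\ 2n\beta_0 .
\]
Hence no level exceeds $\ell_{\max}=\lfloor\log_{1+\varepsilon}(2+\log_{\beta_0}n)\rfloor=O(\log\log_{m/n}n)$. We may assume $D\ge1$. If the loop runs for $5(\ell_{\max}+\lceil\log_2D\rceil)$ iterations, then by Lemma \ref{lem:radius} every component of $H$ is a clique, and the loop stops.

\emph{Implementation.} We have $n\beta_0=O(m+n)=O(n^2)$. So \eqref{eq:params} and Lemma \ref{lem:space} give
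\[
  \sum_in_id_i^{\,2}=O(m+n),
  \qquad\text{and}\qquad
  d_i^{\,2}=O(n^{2/k})=O(n^{\delta})\ \text{ for every level $i$ reached.}
\]
In particular, $H$ always has $O(m+n)$ edges. We store one record $(x,y)$ for each ordered pair $x\sim y$. The stopping test, the peaks, the sets $P(x)$ and $T_x$, the step \Move, and the output are all computed by copying vertex data to records and then numbering, aggregating or deduplicating records by key, as in Section \ref{sec:primitives}. For \Connect, we reserve $O(d_{\ell(x)}^{\,2})$ words for each light $x$, pack these tasks, list the pairs of each $P(x)$ locally, and remove duplicate edges. For \Promote, we use Lemma \ref{lem:leaders}. By the two bounds above, everything fits in local space $O(n^{\delta})$ and global space $O(m+n)$, and an iteration takes $O(1)$ rounds.
\end{proof}

\begin{remark}
If global space $O(Q)$ is available, where $m+n\le Q\le n^2$, start from $\beta_0=\max\{2,\lceil Q/n\rceil\}$. The same proof gives $O(\log D+\log\log_{Q/n}n)$ rounds. This is $O(\log D)$ when $Q=n^{1+\Omega(1)}$, as in \cite{CC22}.
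\end{remark}

\subsection{Proofs of Lemmas \ref{lem:radius} and \ref{lem:space}}
\label{sec:proofs}

We begin with three properties that can be read off the steps.

\begin{claim}
\label{claim:basic}
The following hold throughout the algorithm.
\begin{enumerate}
\item[(a)] The value $\lambda(u)$ never decreases, and once $f(u)\sim f(v)$ holds, it holds forever.
\item[(b)] If a vertex of level at least $j$ is within distance $s$ of $f(u)$ in $H$, then $\lambda(u)\ge j$ after $s$ further \Move{} steps.
\item[(c)] No step creates a new peak.
\end{enumerate}
\end{claim}

\begin{proof}
\Connect{} and \Promote{} only add edges and raise levels, while \Move{} preserves $\sim$ and satisfies $\ell(\pi(x))\ge\ell(y)$ whenever $x\sim y$. This gives (a). It also gives (b), since \Move{} turns a walk $x_0\sim\dots\sim x_s$ into the shorter walk $\pi(x_0)\sim\dots\sim\pi(x_{s-1})$, which ends at level at least $\ell(x_s)$.

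For (c), let $y$ be a non-peak. \Connect{} joins only vertices of equal level, so it does not change the set of peaks. \Promote{} raises only peaks, so $y$ keeps a higher neighbor. In \Move{} we have $\ell(\pi(y))>\ell(y)$. If $y$ belongs to $\pi(H)$, then $y=\pi(x)$ for some $x\sim y$, and so $y$ is adjacent to $\pi(y)$ in $\pi(H)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:radius}]
Pairs at distance at most $1$ in $G$ satisfy $f(u)\sim f(v)$ at all times, by (a). This covers $t=0$. Assume the lemma for $t$, and consider the next five iterations. Fix $u$, and let $i$ be the value of $\lambda(u)$ before them. If $\lambda(u)$ increases during these iterations, then the radius claimed for $t+1$ is at most $2^{t-i}$, and we are done by (a). So suppose that $\lambda(u)=i$ throughout, and let $2\le\dist_G(u,v)\le2^{t+1-i}$. Then $t\ge i$, and some vertex $z$ is within distance $2^{t-i}$ of both $u$ and $v$ in $G$. Before the five iterations, the induction hypothesis for $u$ gives $f(u)\sim f(z)$. Hence $\lambda(z)\le i$ by (b), and the induction hypothesis for $z$ gives $f(z)\sim f(v)$.

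After two iterations we still have $f(u)\sim f(z)\sim f(v)$, and by (b) all three have level at least $i$. Consider the third iteration, up to its \Move{} step. Three \Move{} steps remain, so by (b) no vertex within distance $3$ of $f(u)$ has level above $i$. Thus $f(u)$, $f(z)$, and $f(v)$ are peaks of level $i$, and $f(u),f(v)\in P(f(z))$. If $f(z)$ were heavy, \Promote{} would raise a vertex of $P(f(z))$ to level $i+1$, which we have just excluded. So $f(z)$ is light, and \Connect{} establishes $f(u)\sim f(v)$. By (a), this persists.
\end{proof}

For the space bound, we show that a peak keeps its status only while its neighbors of the same level stay where they are.

\begin{claim}
\label{claim:stable}
Suppose that $x$ is a peak of level $i$ both at the start and at the end of an iteration, and that at the start $y\in N[x]$ has level $i$. Then in this iteration $y$ is a light peak, $y$ is not promoted, and $\pi(y)=y$.
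\end{claim}

\begin{proof}
By (c), $x$ is a peak just before \Move. So $\pi(x)=x$, and $\pi(y)\sim x$ at the end of the iteration, which forces $\ell(\pi(y))\le i$. In other words, just before \Move{} no vertex of $N[y]$ has level above $i$. Hence $y$ was not promoted, it is a peak at that moment, and $\pi(y)=y$. By (c), it was a peak at the start. It was not heavy, since otherwise a vertex of $T_y\subseteq N[y]$ would have reached level $i+1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:space}]
The \emph{term} of a pair $(x,i)$ is the set of iterations at whose start $x$ is a peak of level $i$. An iteration of the term is \emph{final} if at its end $x$ is no longer a peak of level $i$. By (c), and since levels never decrease, a term consists of consecutive iterations, and only the last of them can be final.

\emph{Budgets.} Let $W=\sum_in_i\beta_i$, and add up \eqref{eq:leaders} over all iterations. A promotion from level $i$ contributes $g_i\beta_i=\beta_{i+1}$ to the left side, so the left sides sum to $W-n\beta_0$. A vertex $v\in U$ of level $i$ contributes $\beta_i/2$ to the right side. Such a vertex is a peak, and $N[v]$ contains a heavy vertex of level $i$. By Claim \ref{claim:stable}, the iteration is then final for $(v,i)$. So each pair $(v,i)$ contributes at most once, and we get $W-n\beta_0\le W/2$. That is, $W\le2n\beta_0$.

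\emph{Edges.} Only \Connect{} can increase the number of edges. Charge each inserted edge to a pair $(x,i)$ such that $x$ is a light peak of level $i$ and $P(x)$ contains both endpoints. A final iteration charges at most $\binom{d_i}{2}$ edges to $(x,i)$. In every other iteration of the term, Claim \ref{claim:stable} shows that $x$ is light, that $P(x)$ consists of all level-$i$ vertices of $N[x]$, and that these vertices keep their level and are fixed by $\pi$. Over these iterations, then, $P(x)$ only grows, it has fewer than $d_i$ vertices, and the edges inside it stay in place. Together they charge at most $\binom{d_i}{2}$ edges to $(x,i)$. So each pair $(x,i)$ is charged at most $d_i^{\,2}$ edges, as required.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

We have derived the theorem of Coy and Czumaj from sorting, prefix sums, and three short lemmas. The argument separates time from space. Lemma \ref{lem:radius} holds for any choice of leaders that meets every set $T_x$, and hashing serves only to make this choice cheap.

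We have not tried to optimize the dependence on $\delta$, and the constant in our space bound is $k^{O(k)}$. The local computation is polynomial, as in \cite{CC22}, but trying all seeds costs a factor $O(n^{\delta})$, so we do not recover the $\widetilde{O}(m)$ total computation of \cite{FGG22}. It would be interesting to obtain that bound with an equally short proof.

\begin{thebibliography}{BDELM19}

\bibitem[ASSWZ18]{ASSWZ18}
A.~Andoni, Z.~Song, C.~Stein, Z.~Wang, and P.~Zhong.
Parallel graph connectivity in log diameter rounds.
In \emph{FOCS}, 2018. arXiv:1805.03055.

\bibitem[BDELM19]{BDELM19}
S.~Behnezhad, L.~Dhulipala, H.~Esfandiari, J.~{\L}\k{a}cki, and V.~Mirrokni.
Near-optimal massively parallel graph connectivity.
In \emph{FOCS}, 2019. Full version: arXiv:1910.05385.

\bibitem[CC22]{CC22}
S.~Coy and A.~Czumaj.
Deterministic massively parallel connectivity.
In \emph{STOC}, 2022. arXiv:2108.04102.

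\bibitem[CDMV26]{CDMV26}
K.~Cho, M.~Dory, Y.~Maus, and T.~de~Vos.
Deterministic distance approximation in MPC via improved hitting sets.
arXiv:2606.03674, 2026.

\bibitem[CG89]{CG89}
B.~Chor and O.~Goldreich.
On the power of two-point based sampling.
\emph{Journal of Complexity}, 5(1):96--106, 1989.

\bibitem[CW79]{CW79}
J.~L. Carter and M.~N. Wegman.
Universal classes of hash functions.
\emph{Journal of Computer and System Sciences}, 18(2):143--154, 1979.

\bibitem[FGG22]{FGG22}
M.~Fischer, J.~Giliberti, and C.~Grunau.
Improved deterministic connectivity in massively parallel computation.
In \emph{DISC}, 2022. arXiv:2206.01568.

\bibitem[FLS24]{FLS24}
A.~Farhadi, S.~C. Liu, and E.~Shi.
Connected components in linear work and near-optimal time.
In \emph{SPAA}, 2024. arXiv:2312.02332.

\bibitem[Goo99]{Goo99}
M.~T. Goodrich.
Communication-efficient parallel sorting.
\emph{SIAM Journal on Computing}, 29(2):416--432, 1999.

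\bibitem[GSZ11]{GSZ11}
M.~T. Goodrich, N.~Sitchinava, and Q.~Zhang.
Sorting, searching, and simulation in the MapReduce framework.
In \emph{ISAAC}, 2011.

\bibitem[KSV10]{KSV10}
H.~Karloff, S.~Suri, and S.~Vassilvitskii.
A model of computation for MapReduce.
In \emph{SODA}, 2010.

\bibitem[LTZ20]{LTZ20}
S.~C. Liu, R.~E. Tarjan, and P.~Zhong.
Connected components on a PRAM in log diameter time.
In \emph{SPAA}, 2020. arXiv:2003.00614.

\end{thebibliography}

\end{document}
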